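\documentclass[reqno,10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\vb}{v_{\mathbf b}}
\newcommand{\tf}{t_{\mathbf f}}
\newcommand{\xf}{x_{\mathbf f}}
\newcommand{\vf}{v_{\mathbf f}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wn}[2]{[\![#1]\!]_{#2}}

\begin{document}

\title[Exponential mixing under gravity and a diffusive wall]{Exponential Mixing under Gravity and a Diffusive Wall:\\ Large Fields and the Vlasov--Poisson System}
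\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a collisionless gas above a diffusively reflecting wall in a horizontally periodic half-space. Jin and Kim proved exponential decay of moments for the linear Vlasov equation, with a continuous wall temperature and two special classes of fields. We prove exponential mixing in a weighted $L^1$ space for every bounded Lipschitz downward force, every bounded Lipschitz vertical magnetic field, and every measurable temperature bounded above and below. Pointwise mixing holds exactly when the steady state is bounded. This is the case for all non-focusing fields, including all real-analytic ones, and an example shows that it can fail otherwise. We then treat the nonlinear Vlasov--Poisson system with a Lipschitz, non-isothermal wall. Every datum of small mass with a Gaussian bound, and no further regularity, generates a unique global solution, which converges pointwise and exponentially fast to a steady state.
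\end{abstract}

\maketitle

\section*{Introduction}

A rarefied gas above an unevenly heated plate is one of the simplest systems that a boundary keeps out of equilibrium. We take the molecules to be collisionless and to move in $\Omega=\T^2\times(0,\infty)$, where $\T^2=\R^2/\mathbb Z^2$. Their distribution solves
\begin{equation}\label{vlasov}
\p_tF+v\cdot\nabla_xF+(E+v\times B)\cdot\nabla_vF=0\quad\text{in }\R_+\times\Omega\times\R^3 .
\end{equation}
Let $\gamma_\pm=\{(x,v):x_3=0,\ \mp v_3>0\}$. The wall re-emits the outgoing flux $J$ at its own temperature $\Theta$:
\begin{equation}\label{bc}
F=\mu_\Theta J\ \text{ on }\gamma_-,\qquad J(t,x)=\int_{v_3<0}F(t,x,v)|v_3|\dd v,\qquad \mu_\Theta(x,v)=\frac{e^{-|v|^2/2\Theta(x)}}{2\pi\Theta(x)^2}.
\end{equation}
Our standing assumption is that the force points downward:
\begin{equation}\label{H}
E,\ B=(0,0,B_3)\in W^{1,\infty}(\Omega),\qquad E_3\le -g<0,\qquad \Theta\text{ is Borel},\quad 0<a\le\Theta\le b .
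\end{equation}
Nothing in \eqref{H} is small, and $E$ need not be a gradient.

\begin{definition}[Flights]
A \emph{flight} is a maximal piece in $\bar\Omega\times\R^3$ of a characteristic $Z=(X,V)$ of \eqref{vlasov}. The flight through $(x,v)$ left the wall a time $\tb$ ago at $(\xb,\vb)$, and it lands after a time $\tf$ at $(\xf,\vf)$. We set
\[
R=(|v|^2+x_3)^{1/2},\qquad H=\tfrac12|\vb|^2,\qquad \wn{f}{\beta}=\|e^{\beta R^2}f\|_{L^\infty}.
\]
A \emph{solution} is constant along almost every flight, has a locally integrable flux, and satisfies \eqref{bc}.
\end{definition}

We will see that $H\simeq R^2$ and $\tb+\tf\lesssim R$. If $E=-\nabla\Phi$ with $\Phi=0$ on the wall, then $H=\frac12|v|^2+\Phi(x)$ is the energy.

\medskip
\noindent\textbf{Main Theorems. }Our starting point is the work of Jin and Kim \cite{JK}. They assume that $\Theta$ is continuous and that either
\begin{equation}\label{JK1}
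B=0,\quad E=-g_0\mathbf e_3-\nabla\phi,\quad |\nabla\phi|\le g_0/2,\quad |\nabla^2\phi|\le\varrho_2e^{-\varrho_1x_3},\quad\varrho_2\ll1,\quad \phi|_{x_3=0}=0,
\end{equation}
or
\begin{equation}\label{JK2}
E=-g_0\mathbf e_3\quad\text{and}\quad B_3\ge1\text{ is constant}.
\end{equation}
They construct a unique steady state of given mass, and bound it by $Ce^{-H/2b}$. For fluctuations of zero mass with $e^{\beta H}f_0\in L^\infty$, $\beta<1/b$, they prove exponential decay in $L^1$ and exponential decay of the velocity moments in $L^\infty_x$. A later paper \cite{JKlog} obtains polynomial rates for a logarithmic potential and an isothermal wall. We refer to \cite{LY} for earlier work on gravity with diffuse reflection, and to \cite{B1,B2,LM} for the force-free problem. For the Vlasov--Poisson system under gravity, Kim \cite{K} proved exponential stability when the inflow at the wall is \emph{prescribed}; see \cite{JKrel} for a relativistic two-species system. We know of no such result for diffuse reflection, where fluctuations never leave the domain.

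Our first result needs nothing beyond \eqref{H}.

\begin{theorem}\label{T1}
Assume \eqref{H}. The problem \eqref{vlasov}--\eqref{bc} has exactly one steady solution $M\in L^1$ of mass one. It is positive, and its flux is bounded below by a positive constant. Every $F_0\in L^1$ generates a unique solution, which converges in $L^1$ to $M\iint F_0$. There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$, every solution $f$ of zero mass satisfies
\begin{equation}\label{L1}
\|e^{\lambda\tf}f(t)\|_{L^1}\le C_\lambda e^{-\lambda t}\|e^{\lambda\tf}f_0\|_{L^1}.
\end{equation}
Apart from the dependence of $C_\lambda$ on $\lambda$, the constants depend only on $g,a,b$ and the $W^{1,\infty}$ norms of $E,B$.
\end{theorem}

Pointwise estimates depend on whether the field can act as a perfect lens.

\begin{definition}\label{def:NF}
A point $(x,v)\in\gamma_+$ is \emph{regular} if there are a neighbourhood $\mathcal W$ of $v$ and a constant $C$ such that
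\[
|\{v'\in\mathcal W:\xb(x',v')\in A\}|\le C|A|
\]
for all Borel $A\subset\p\Omega$ and all $x'\in\p\Omega$ near $x$. The field $(E,B)$ is \emph{non-focusing} if, for every $x\in\p\Omega$, almost every $v$ with $v_3<0$ gives a regular point. It satisfies the \emph{rank condition} if $E,B\in C^1(\bar\Omega)$ and, for every $x\in\p\Omega$, the matrix $\nabla_v\xb(x,v)$ has rank two for almost every such $v$.
\end{definition}

\begin{theorem}\label{T2}
Assume \eqref{H}. The following are equivalent.
\begin{enumerate}
\item[(i)] $M\in L^\infty$.
\item[(ii)] $M\le Ce^{-H/b}$.
\item[(iii)] There is $\lambda>0$ such that, for $0<\beta\le1/b$, every solution $f$ of zero mass satisfies
\begin{equation}\label{pointwise}
|f(t,x,v)|\le C_\beta\, e^{-\lambda(t-\tb)_+}e^{-\beta H}\|e^{\beta H}f_0\|_{L^\infty}.
\end{equation}
\end{enumerate}
They hold if $E$ is a gradient and $\Theta$ is constant. They hold for every $\Theta$ if the field is non-focusing. The non-focusing fields include those satisfying the rank condition, those real-analytic on $\bar\Omega$, and those in \eqref{JK1} and \eqref{JK2}.
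\end{theorem}

Since $\tb\lesssim\sqrt H$, the bound \eqref{pointwise} gives $\|e^{\beta'H}f(t)\|_{L^\infty}\lesssim e^{-\lambda t}$ for every $\beta'<\beta$. So $f$ itself decays uniformly, and the decay of moments in \cite{JK} follows by integration. The exponent $1/b$ in (ii) is attained when $\Theta\equiv b$.

One would like (i)--(iii) to hold under \eqref{H} alone. This is false.

\begin{theorem}\label{T3}
There are a smooth force $E$, a constant field $B$, and a temperature $\Theta$ with eight values, satisfying \eqref{H}, for which $M\notin L^\infty$.
\end{theorem}

The last result is nonlinear. For $\eta=1$ (repulsion) or $\eta=-1$ (attraction), consider
\begin{equation}\label{VP}
\p_tF+v\cdot\nabla_xF+(E-\eta\nabla\phi_F+v\times B)\cdot\nabla_vF=0,\qquad -\Delta\phi_F=\rho_F:=\int F\dd v,\qquad\phi_F|_{x_3=0}=0,
\end{equation}
with $\phi_F$ bounded and with the boundary condition \eqref{bc}. Solutions of \eqref{VP} are taken in $C([0,\infty);L^1)$, with $\wn{F(t)}{\beta_1}$ locally bounded in $t$ for some $\beta_1>0$.

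\begin{theorem}\label{T4}
Assume \eqref{H} and the rank condition, and let $\Theta$ be Lipschitz. There are $\m_0,\beta_0,\lambda>0$ with the following properties.
\begin{enumerate}
\item[(a)] For $0<\m\le\m_0$, the problem \eqref{VP}, \eqref{bc} has a steady solution $F_s>0$ of mass $\m$ with $\wn{F_s}{\beta_0}+\wn{\nabla_vF_s}{\beta_0}\lesssim\m$.
\item[(b)] For $0<\beta\le\beta_0$ there are $\e,\beta',C>0$ such that the following holds. If $F_0\ge0$ has mass $\m>0$ and
\begin{equation}\label{small}
\m\,\wn{F_0}{\beta}^3\le\e,
\end{equation}
then $\m\le\m_0$, there is a unique global solution $F$ with datum $F_0$, it is nonnegative, and
\begin{equation}\label{VPdecay}
\wn{F(t)-F_s}{\beta'}\le Ce^{-\lambda t}\,\wn{F_0-F_s}{\beta}\qquad\text{for all }t\ge0 .
\end{equation}
\end{enumerate}
In particular, $F_s$ is the only nonnegative steady state of mass $\m$ that satisfies \eqref{small}.
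\end{theorem}

The datum needs no continuity and no compatibility with the wall, and it may be large in $L^\infty$. The temperature may vary by any amount. The rank condition holds for all real-analytic fields, in particular for \eqref{JK2}, and it holds for \eqref{JK1} when $\phi\in C^2(\bar\Omega)$.

\begin{remark}
Some restriction on the mass is necessary. Let $\eta=-1$, and let $F\ge0$ be steady with $\wn{F}{\beta}<\infty$. Testing \eqref{VP} with $v_3$ gives $\int\rho_F(E_3+\p_3\phi_F)=-\int_{\gamma_+\cup\gamma_-}v_3^2F\le0$. On the other hand, $\int\rho_F\,\p_3\phi_F=\frac12\int_{\p\Omega}(\p_3\phi_F)^2\ge\frac12\m^2$, because $\int_{\p\Omega}\p_3\phi_F=\m$. Hence no such steady state exists if $\m>2\|E_3\|_\infty$.

We leave two questions open. One is the repulsive problem with large mass. The other is whether Theorem \ref{T3} has an analogue with a gradient force or a continuous temperature; our example has neither.
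\end{remark}

\noindent\textbf{Difficulties and Ideas. }The proofs in \cite{JK} use the Jacobian of $v\mapsto(\tb,\xb)$ along all flights. For a large field this Jacobian degenerates at conjugate points. For the field of a merely bounded density, which is only log-Lipschitz, it need not exist. We obtain mixing from \emph{short} flights alone. A maximal-function argument in the style of Crippa and De Lellis \cite{CDL} shows that short flights spread out as soon as the force is in $W^{1,4}$ (Lemma \ref{short}).

This leads to one estimate for renewal equations on the wall (Proposition \ref{renewal}), proved by a Harris-type argument with a weighted norm as in Hairer and Mattingly \cite{HM}. Applied forward in time, it gives \eqref{L1}. Applied backward to the ratio of the flux and the steady flux, it gives \eqref{pointwise}. Comparison with the steady flux is also the idea behind the bound on residual measures in \cite{JK}.

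The estimate allows time-dependent forces, so it applies to \eqref{VP} as well. As in \cite{K}, the nonlinear term is controlled by a Gaussian bound on $\nabla_vF_s$. Here that bound requires Lipschitz continuity of the unknown steady flux, which we obtain from an inequality of Lasota--Yorke type \cite{LaY}. Uniqueness comes from a Yudovich-type estimate \cite{Y,Lo}, which we prove by duality in order to handle the wall. The example of Theorem \ref{T3} uses a transcendental rotation in the manner of Mazurkiewicz and Sierpi\'nski \cite{MS}.

\section{Background}

Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$, $\simeq$ depend only on $g,a,b$ and the $W^{1,\infty}$ norms of $E,B$.

\subsection{Characteristics}
With \eqref{VP} in mind, we add a force $U(t,x)$ that is measurable in $t\in\R$, log-Lipschitz in $x$ uniformly in $t$, and satisfies $|U|\le g/2$. We call $U$ \emph{admissible} if moreover
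\[
\|\nabla_xU(t)\|_{L^4(\T^2\times(k,k+1))}\le1\qquad\text{for all }t\in\R,\ k\ge0 .
\]
No constant will depend on the log-Lipschitz norm before Lemma \ref{yud}. We extend all fields evenly in $x_3$. By Osgood's theorem, the system
\[
\dot X=V,\qquad\dot V=E(X)+U(s,X)+V\times B(X)
\]
has a unique continuous flow. The exit data now also depend on the current time $t$. Put $\alpha=(x_3+v_3^2)^{1/2}$, which plays the role of the kinetic distance in \cite{K}. Let $\mathcal D$ stand for any of $\p_t,\p_{x_1},\p_{x_2},\alpha\p_{x_3},\p_{v_i}$.

\begin{lemma}\label{flights}
\textup{(a)} On a flight of duration $\tau$ we have $\alpha(Z)\simeq\tau$, and the values of $R$ at any two points of the flight are comparable.

\textup{(b)} The map $(t,x,v)\mapsto(s,y,u)=(t-\tb,\xb,\vb)$ sends the measure $|v_3|\dd t\dd x\dd v$ on $\R\times\gamma_+$ to $u_3\dd s\dd y\dd u$ on $\R\times\gamma_-$. For fixed $t$, it sends $\dd x\dd v$ on $\Omega\times\R^3$ to $\one_{s<t<s+\tf}u_3\dd s\dd y\dd u$.

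\textup{(c)} If $|\nabla_xU|\le L$ with $L\ge1$, then the exit data are locally Lipschitz on $\{\alpha>0\}$, and along the flight
\[
|\nabla_{t,x,v}Z(s;t,x,v)|\lesssim e^{CR^{3/2}+CL|s-t|},\qquad |\mathcal D(\tb,\xb,\vb)|\lesssim e^{CR^{3/2}+CL\tb}.
\]
The time-reversed versions of \textup{(b)} and \textup{(c)} also hold.
\end{lemma}

\begin{proof}
(a) Since $B$ is vertical, $-C\le\dot V_3\le-g/2$. At time distance $s$ from the top of the flight, $|V_3|\simeq s$ and $\max X_3-X_3\simeq s^2$. Hence $\alpha^2\simeq\max X_3\simeq\tau^2$. The magnetic force does no work, so $|V|$ varies by at most $C\tau\lesssim R$.

(b) For smooth fields this is Liouville's theorem, since the force is divergence-free in $v$; see \cite{CKL} or \cite[Lemma 1]{JK}. In general we mollify the fields. The characteristics converge, and so do the exit data, because the wall is crossed transversally. By (a), the identities pass to the limit for continuous test functions of compact support.

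(c) For the difference of two nearby characteristics, put $N=(1+R)^{1/2}|\delta X|+|\delta V|$. Then $|\dot N|\lesssim(L+(1+R)^{1/2})N$. As $|s-t|\lesssim R$, this bounds $\nabla_{x,v}Z$. Next, $|\mathcal D\tb|\le|\mathcal DX_3(t-\tb)|/v_{\mathbf b,3}$, and $v_{\mathbf b,3}\simeq\alpha\gtrsim\tb$. This settles $\mathcal D=\alpha\p_{x_3}$. For $\mathcal D=\p_{x_1},\p_{x_2},\p_{v_i}$, the function $\mathcal DX_3(s)$ vanishes at $s=t$, so it is at most $\tb\sup|\mathcal DV|$. Finally, $Z(s;\cdot)$ and $(t-\tb,\xb,\vb)$ are constant along flights. Thus $\p_t$ acts on them as $-v\cdot\nabla_x-\dot V\cdot\nabla_v$, and $|v_3|\le\alpha$.
\end{proof}

By (a), $\tb\simeq|v_3|$ on $\gamma_+$, and
\begin{equation}\label{gauss}
ce^{-CR^2}\le\mu_\Theta(\xb,\vb)\le Ce^{-cR^2}.
\end{equation}
By (b), changing a function on a null set is harmless below, and we omit the words ``almost everywhere''.

\subsection{The equation for the outgoing flux}
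Consider \eqref{vlasov}--\eqref{bc} with $E+U$ in place of $E$. Set $J=0$ for $t<0$. The problem is equivalent to
\begin{equation}\label{rep}
F(t,x,v)=\one_{\tb>t}F_0(Z(0))+\mu_\Theta(\xb,\vb)J(t-\tb,\xb),\qquad J=\mathcal KJ+J^0,
\end{equation}
where
\[
\mathcal KJ(t,x)=\int_{v_3<0}\mu_\Theta(\xb,\vb)J(t-\tb,\xb)|v_3|\dd v,\qquad J^0(t,x)=\one_{t\ge0}\int_{v_3<0}\one_{\tb>t}F_0(Z(0))|v_3|\dd v .
\]
By \eqref{gauss} and Lemma \ref{flights}, $\mathcal K$ has norm at most $1/2$ on $e^{\Lambda t}L^1$ and on $e^{\Lambda t}L^\infty$ if $\Lambda$ is large. So each $F_0\in L^1$ gives a unique solution, with $J=\sum_k\mathcal K^kJ^0$. Positivity is preserved. If $\wn{F_0}{\beta}<\infty$, then $J$ is bounded on bounded time intervals.

Recall that $\int_{u_3>0}\mu_\Theta u_3\dd u=1$. By Lemma \ref{flights}(b), the mass at time $t$ is $\iint F_0+\int_0^t\!\int_{\p\Omega}(J-\mathcal KJ-J^0)=\iint F_0$. Hence the evolution conserves mass and contracts $L^1$. It is continuous in $L^1$, because the flow is continuous and measure preserving, and little mass crosses the wall in a short time.

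\subsection{Short flights}
For $(t,x)\in\R\times\p\Omega$ and $v_3<0$, let $\Xi(v)=(\tb,x-\xb)\in\R\times\R^2$, with positions lifted to the plane.

\begin{lemma}\label{short}
There are $r,\kappa>0$ with the following property. Let $Q=[r,2r]\times[-r^2,r^2]^2$, let $U$ be admissible, and let $(t,x)\in\R\times\p\Omega$. Then
\begin{equation}\label{spread}
\int_{|v|\le1,\ v_3<0}\one_A(\Xi(v))|v_3|\dd v\ge\kappa|A|
\end{equation}
for every Borel $A\subset Q$ with $|A|\ge6^{-3}|Q|$. If $U=0$, then \eqref{spread} holds for every Borel $A\subset Q$.
\end{lemma}

\begin{proof}
For the first claim it suffices to treat compact sets with $|A|\ge10^{-3}|Q|$. For such sets, the left side of \eqref{spread} is upper semicontinuous under pointwise convergence of $\Xi$. By mollification we may therefore assume that $U$ is smooth in $x$, provided the constants use only $|U|\le g/2$ and the local $L^4$ bound on $\nabla U$. We take $r$ small and put $\delta=r^{1/4}$. Constants do not depend on $r$.

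\textbf{Step 1.} Let $\mathbf a(\sigma,y)=E(y)+U(t-\sigma,y)$ and $q(\tau)=\int_0^\tau(\tau-\sigma)\mathbf a(\sigma,x)\dd\sigma$. For $\tau>0$ and $y\in\R^2$, define
\[
\Psi(\tau,y)=\frac{(y,0)+q(\tau)}{\tau}.
\]
We have $-\Psi_3\simeq\tau$ and $-\p_\tau\Psi_3=-\tau^{-2}\int_0^\tau\sigma\mathbf a_3\dd\sigma\simeq1$. So $\Psi$ is injective, and $|\Psi(A)|\simeq r^{-2}|A|$ for $A\subset Q$. For a large $C_0$, the box $\mathcal V=[-C_0r,C_0r]^2\times[-C_0r,-r/C_0]$ contains the closed $r/C_0$-neighbourhood of $\Psi(Q)$. On $\mathcal V$ we have $cr\le\tb\le r_1:=Cr$.

For $v\in\mathcal V$ and $0\le\sigma\le r_1$, write
\[
Y(\sigma;v):=X(t-\sigma;t,x,v)=x-\sigma v+q(\sigma)+\mathcal R(\sigma;v).
\]
Then $|Y'|\lesssim r$ and $|Y-x|\lesssim r^2$. Since $W^{1,4}\subset C^{1/4}$, the function $\mathcal R''=\mathbf a(\sigma,Y)-\mathbf a(\sigma,x)-Y'\times B$ is $O(r^{1/2})$. Hence
\begin{equation}\label{rem}
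|\mathcal R'|\lesssim r^{3/2},\qquad|\mathcal R|\lesssim r^{5/2}.
\end{equation}

\textbf{Step 2.} Let $m_\sigma$ be a large multiple of the maximal function of $\one_{B_2(x)}|\nabla\mathbf a(\sigma,\cdot)|$. Then $\|m_\sigma\|_{L^4}\lesssim1$, and for $y,\tilde y$ near $x$ we have the pointwise Sobolev inequality \cite{Ha}
\[
|\mathbf a(\sigma,y)-\mathbf a(\sigma,\tilde y)|\le(m_\sigma(y)+m_\sigma(\tilde y))|y-\tilde y| .
\]
Define $\mathcal G_\tau=\{v\in\mathcal V:\int_0^\tau\sigma m_\sigma(Y(\sigma;v))\dd\sigma\le\delta\}$ and $\mathcal G=\mathcal G_{r_1}$. Let $v,\tilde v\in\mathcal G_\tau$ and $D=Y(\cdot;v)-Y(\cdot;\tilde v)$. Since $|D(\sigma)|\le\sigma\sup|D'|$, the equation for $Y$ gives $\int_0^\tau|D''|\le(2\delta+Cr)\sup_{[0,\tau]}|D'|$. Therefore
\begin{equation}\label{twopoint}
|D(\sigma)+\sigma(v-\tilde v)|\le C\delta\sigma|v-\tilde v|\qquad\text{for }\sigma\le\tau .
\end{equation}
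In particular, $v\mapsto Y(\tau;v)$ multiplies distances in $\mathcal G_\tau$ by at least $\tau/2$. By H\"older's inequality,
\[
\int_{\mathcal G_\tau}m_\tau(Y(\tau;v))\dd v\le|\mathcal V|^{3/4}(2/\tau)^{3/4}\|m_\tau\|_{L^4}\lesssim r^{9/4}\tau^{-3/4}.
\]
If $v\in\mathcal V\setminus\mathcal G$, then $\int_0^{r_1}\one_{\mathcal G_\tau}(v)\,\tau m_\tau(Y(\tau;v))\dd\tau\ge\delta$, because the integral defining $\mathcal G_\tau$ is continuous in $\tau$. Integrating in $v$ gives $\delta|\mathcal V\setminus\mathcal G|\lesssim r^{7/2}$, that is,
\begin{equation}\label{bad}
|\mathcal V\setminus\mathcal G|\lesssim\delta r^3 .
\end{equation}

\textbf{Step 3.} From $Y(\tb;v)=\xb$ we obtain
\[
N(v):=\Psi(\Xi(v))=v-\mathcal R(\tb;v)/\tb .
\]
The function $Y_3(\tau;v)/\tau$ vanishes at $\tau=\tb$ and has derivative at most $-g/4$. With \eqref{twopoint}, this shows that $\tb$ has a bounded Lipschitz constant on $\mathcal G$. Now \eqref{rem} and \eqref{twopoint} give
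\[
|N-\mathrm{id}|\lesssim\delta r\ \text{ on }\mathcal V,\qquad\Lip(N-\mathrm{id})\lesssim\delta\ \text{ on }\mathcal G.
\]
So $N(\mathcal G)$ lies within $C\delta r$ of $\mathcal V$ and has measure at least $(1-C\delta)|\mathcal G|$. By \eqref{bad}, $|\mathcal V\setminus N(\mathcal G)|\lesssim\delta r^3$. Since $|\Psi(A)|\gtrsim r^3$, at least half of $\Psi(A)$ lies in $N(\mathcal G)$ once $r$ is small. As $\Psi$ is injective and $\Lip N\le2$ on $\mathcal G$,
\[
|\{v\in\mathcal G:\Xi(v)\in A\}|\ge\tfrac18|\Psi(A)\cap N(\mathcal G)|\gtrsim r^{-2}|A| .
\]
This proves \eqref{spread}.

If $U=0$, we may take $m_\sigma$ constant, and then $\mathcal G=\mathcal V$. The contraction principle gives $N(\mathcal V)\supset\Psi(Q)$, so the last display holds for all $A$.
\end{proof}

\section{Mixing of the outgoing flux}

This section contains the decay estimate behind Theorems \ref{T1}, \ref{T2} and \ref{T4}. Let $U$ be admissible. Let $p\ge0$ be a function on $\R\times\gamma_+$ such that, for some $A\ge1$,
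\begin{equation}\label{p}
\int_{v_3<0}p\dd v=1,\qquad p\le Ae^{-|v|^2/A}|v_3|,\qquad p\ge|v_3|/A\ \text{ for }|v|\le1 .
\end{equation}
For functions on $\R\times\p\Omega$, define $Ph(t,x)=\int_{v_3<0}h(t-\tb,\xb)\,p(t,x,v)\dd v$. Constants in this section may depend on $A$.

\begin{proposition}\label{renewal}
There is $\lambda_0>0$ such that the following holds for $0<\lambda\le\lambda_0$ and $0<T\le\infty$. Suppose that $h$ vanishes for $t<0$, is bounded on bounded time intervals, and satisfies $|h-Ph|\le Ne^{-\lambda t}$ for $0\le t<T$. Then there is a number $\bar h$ such that
\[
|h(t,x)-\bar h|\le C_\lambda Ne^{-\lambda t}\qquad\text{for all }-\infty<t<T .
\]
The constants $\lambda_0$ and $C_\lambda$ do not depend on $T$ or $U$.
\end{proposition}

\begin{proof}
For large $\Lambda$ we have $\int e^{-\Lambda\tb}p\dd v\le1/2$. So the equation $u-Pu=S$ on $\{t>s\}$, with bounded $S$ and bounded values of $u$ prescribed on $\{t\le s\}$, has a unique solution that is locally bounded in time. It also obeys the comparison principle. We say that $u$ is \emph{harmonic after $s$} if it is bounded and $u=Pu$ for $t>s$.

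\textbf{Step 1.} Let $w=e-\min(e,e^{s-t})$, so that $0\le w\le e$. For $t>s$,
\[
w-Pw\ge e^{s-t}\int(e^{\min(\tb,1)}-1)p\dd v\ge ce^{s-t}.
\]
By comparison,
\begin{equation}\label{barrier}
u=0\text{ for }t\le s\quad\text{and}\quad|u-Pu|\le e^{s-t}\text{ for }t>s\quad\Longrightarrow\quad|u|\le C .
\end{equation}
Suppose that $u$ is harmonic after $s$ and $|u|\le e^{s-t}$ for $t\le s$. Then $|P(u\one_{t\le s})|\le Ce^{s-t}$. Applying \eqref{barrier} to $u\one_{t>s}$ gives $|u|\le C_1$ for $t>s$, with some $C_1\ge1$.

\textbf{Step 2.} We claim that for each large $L$ there is $\kappa_L\in(0,1)$ with the following property. If $0\le u\le1$ is harmonic after $s$, then one of $u$, $1-u$ is at least $\kappa_L$ on all of $[s+L/2,s+L]\times\p\Omega$.

We lift $u$ to $\R\times\R^2$, and measure the sides of boxes in units of the corresponding sides of $Q$. By Lemma \ref{short} and \eqref{p}, there is $\kappa_1>0$ such that, at any point $z$ with time larger than $s$,
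\[
u\ge c_0\text{ on a fraction }6^{-3}\text{ of }z-Q\quad\Longrightarrow\quad u(z)\ge\kappa_1c_0 .
\]
Let $Q_0$ be a translate of $Q$ with time range $[s,s+r]$. Replacing $u$ by $1-u$ if needed, we have $u\ge1/2$ on half of $Q_0$. Shifting $Q_0$ by at most $1/12$ in each direction loses at most a quarter of its volume. So $u\ge\kappa_1/2$ on a box $Q_1$ of side $1/6$, centred at time $s+2r$.

Suppose now that $u\ge\kappa_1^k/2$ on a box $Q_k$ of side $\ell\ge1/6$. Then $u(z)\ge\kappa_1^{k+1}/2$ whenever $z-Q$ overlaps $Q_k$ by $1/6$ in each direction. These $z$ form a box $Q_{k+1}$ of side $\ell+2/3$, whose centre is later by $3r/2$. All these boxes lie in $\{t>s\}$. For large $k$, each $Q_k$ covers the torus horizontally and overlaps $Q_{k+1}$ in time. The claim follows.

\textbf{Step 3.} Fix such an $L$ with $e^{L/2}\ge4C_1+4$, and let $\e=\kappa_L/(C_1+1)\le1/2$. Suppose that $u$ is harmonic after $s$ and
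\[
|u|\le1+\e e^{s-t}\qquad\text{for }t\le s .
\]
On $\{t\le s\}$, split $u=u_1+u_2$ with $|u_1|\le1$ and $|u_2|\le\e e^{s-t}$, and extend both parts harmonically. Then $|u_1|\le1$ everywhere, and $|u_2|\le C_1\e$ for $t>s$. Step 2, applied to $(1+u_1)/2$, gives $c'=\pm\kappa_L$ with $|u_1-c'|\le1-\kappa_L$ for $s+L/2\le t\le s+L$. Therefore
\[
|u-c'|\le\begin{cases}1-\e,& s+L/2\le t\le s+L,\\ 1+(2C_1+1)\e,& s<t<s+L/2,\\ 1+(C_1+1)\e+\e e^{s-t},& t\le s.\end{cases}
\]
In all three cases, $|u-c'|\le(1-\e)(1+\e e^{s+L-t})$. This is the hypothesis at time $s+L$, improved by the factor $1-\e$. Iterating, we find that for every $u$ harmonic after $s$ there is a number $\bar u$ with
\begin{equation}\label{osc}
|u-\bar u|\le C\|u\|_\infty e^{-2\lambda_0(t-s)_+},\qquad e^{-2\lambda_0L}:=1-\e .
\end{equation}

\textbf{Step 4.} Let $S=(h-Ph)\one_{0\le t<T}$. For $n\ge0$, let $h_n$ vanish for $t<n$ and solve $h_n-Ph_n=S\one_{n\le t<n+1}$. Then $h=\sum h_n$ for $t<T$. By \eqref{barrier}, $|h_n|\le CNe^{-\lambda n}$, and $h_n$ is harmonic after $n+1$. With $\bar h=\sum\bar h_n$, the bound \eqref{osc} gives
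\[
|h-\bar h|\le CN\sum_{n\ge0}e^{-\lambda n}e^{-2\lambda_0(t-n-1)_+}\le C_\lambda Ne^{-\lambda t}.\qedhere
\]
\end{proof}

\section{The steady state and weighted \texorpdfstring{$L^1$}{L1}-estimates}\label{sec:L1}

In this section and the next two, $U=0$. Let $K$ be the restriction of $\mathcal K$ to functions that do not depend on time. Steady solutions are exactly the functions $\mu_\Theta(\xb,\vb)J(\xb)$ with $KJ=J$.

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
\textbf{Step 1.} By Lemma \ref{flights}(b), the positive operator $K$ preserves $\int_{\p\Omega}J$. By Lemma \ref{short} and \eqref{gauss},
\[
KJ(x)\ge c\int_{[-r^2,r^2]^2}J(x-y)\dd y\qquad\text{for }J\ge0 .
\]
Iterating, we get $K^nJ\ge c\int J$ for some fixed $n$. So $K^n$ is a strict contraction on the functions of mean zero in $L^1(\p\Omega)$. Hence $K$ has a unique fixed point $J_*$ of integral one, and
\begin{equation}\label{Jstar}
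K^k1\to J_*\ \text{ in }L^1(\p\Omega),\qquad J_*\ge c .
\end{equation}
By Lemma \ref{flights},
\[
\|\mu_\Theta(\xb,\vb)J(\xb)\|_{L^1}=\int_{\gamma_-}|J(y)|\,\tf\,\mu_\Theta u_3\dd y\dd u\simeq\|J\|_{L^1}.
\]
Thus the unique steady state of mass one is $M=c_*\mu_\Theta(\xb,\vb)J_*(\xb)$, with $c_*\simeq1$.

\textbf{Step 2.} The pair $(\tf,\xf)(y,u)$ equals $(\tb,\xb)(y,-u)$ computed for the field $(E,-B)$. So Proposition \ref{renewal} applies to
\[
Ph(t,y)=\int_{u_3>0}h(t-\tf,\xf)\,\mu_\Theta(y,u)u_3\dd u .
\]
Let $\psi(x,v)$ be bounded, with $|\psi|\le e^{\lambda\tf}$. Put
\[
S(t,y)=\int_{u_3>0}\one_{0\le t<\tf}\,\psi(Z(t;0,y,u))\,\mu_\Theta u_3\dd u,\qquad h=\sum_{k\ge0}P^kS .
\]
Then $h-Ph=S$ and $|S|\le\int e^{\lambda(\tf-t)}\mu_\Theta u_3\dd u\le Ce^{-\lambda t}$. Hence $|h-\bar h|\le C_\lambda e^{-\lambda t}$ for all $t\in\R$.

Let $J$ be the flux of $f$. By Lemma \ref{flights}(b), the second term of $f$ in \eqref{rep} contributes $\iint J(s,y)S(t-s,y)\dd s\dd y$ to $\iint f(t)\psi$. The same lemma shows that $\mathcal K$ and $P$ are adjoint for this pairing. Since $J=\sum\mathcal K^kJ^0$, we obtain
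\[
\iint f(t)\psi=\iint f_0\,\big\{\one_{t<\tf}\psi(Z(t;0,x,v))+h(t-\tf,\xf)\big\}\dd x\dd v .
\]
As $f_0$ has mass zero, we may subtract $\bar h$ from the bracket. The bracket is then at most $C_\lambda e^{-\lambda(t-\tf)}$ in absolute value. Taking the supremum over $\psi$ proves \eqref{L1}. Convergence for all $F_0\in L^1$ follows by density, because the evolution contracts $L^1$.
\end{proof}

\section{Pointwise estimates}

We first identify classes of non-focusing fields, and then prove Theorem \ref{T2}.

\begin{lemma}\label{NF}
The rank condition implies that the field is non-focusing, and it holds for fields that are real-analytic on $\bar\Omega$. The fields \eqref{JK1} with $\varrho_2\le g_0\varrho_1/10$ are non-focusing, and they satisfy the rank condition if $\phi\in C^2(\bar\Omega)$.
\end{lemma}

\begin{proof}
For $C^1$ fields, $\xb$ is $C^1$ on $\gamma_+$. Where $\nabla_v\xb$ has rank two, $\xb$ and one component of $v$ form local coordinates, uniformly for $x'$ near $x$. So the point is regular.

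For analytic fields, $\xb(x,\cdot)$ is analytic on the connected set $\{v_3<0\}$. Its image has positive measure by Lemma \ref{short}. By Sard's theorem it has rank two somewhere, and hence almost everywhere.

Consider \eqref{JK1}, and fix $(x,v)\in\gamma_+$. Put $\tau=\tb$ and $Y(\sigma)=X(t-\sigma)$. Then $Y_3(\sigma)\ge\frac{g_0}4\sigma(\tau-\sigma)$, so
\[
\int_0^\tau\frac{\sigma(\tau-\sigma)}\tau\,\varrho_2e^{-\varrho_1Y_3}\dd\sigma\le\varrho_2\sup_{y\ge0}ye^{-g_0\varrho_1y/4}=\frac{4\varrho_2}{eg_0\varrho_1}<\frac14 .
\]
Let $D$ be the difference of two backward trajectories issued from $(x',v')$ and $(x',v'')$, both close to $(x,v)$. Taylor's formula and the last bound give
\[
\sup|D(\sigma)/\sigma+v'-v''|\le\tfrac14\sup|D(\sigma)/\sigma|,
\]
where the suprema run over $0<\sigma\le\tb(x',v')$. Hence $|D(\sigma)|\ge\frac23\sigma|v'-v''|$. At $\sigma=\tb(x',v')$ we also have $|D(\sigma)|\le C_v|\Xi(v')-\Xi(v'')|$. So $\Xi$ has a Lipschitz inverse near $v$, uniformly for $x'$ near $x$. Both claims follow.
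\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
\textbf{Step 1.} By the formula for $M$ and Lemma \ref{flights}(b), (i) is equivalent to $J_*\in L^\infty$. This implies (ii), since $\mu_\Theta(\xb,\vb)\le Ce^{-H/b}$. Clearly (ii) implies (i).

\textbf{Step 2.} Assume $J_*\in L^\infty$. By \eqref{gauss} and \eqref{Jstar}, the function
\[
p=\mu_\Theta(\xb,\vb)J_*(\xb)|v_3|/J_*(x)
\]
satisfies \eqref{p}. Let $f$ have mass zero and flux $J$, and put $N=\|e^{\beta H}f_0\|_\infty$ and $h=J/J_*$. Then $h-Ph=J^0/J_*$. Since $H$ is constant along flights, $|J^0|\le N\int\one_{\tb>t}e^{-\beta H}|v_3|\dd v\le C_\beta Ne^{-\lambda t}$. Proposition \ref{renewal} gives $|h-\bar h|\le C_\beta Ne^{-\lambda t}$.

By \eqref{rep}, $f(t)\to\bar hM/c_*$ in $L^1$, so $\bar h=0$. Now \eqref{rep} reads
\[
|f(t,x,v)|\le\one_{\tb>t}Ne^{-\beta H}+\one_{\tb\le t}\,C_\beta Ne^{-H/b}e^{-\lambda(t-\tb)},
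\]
which proves (iii).

\textbf{Step 3.} Assume (iii), and let $F$ be the solution with datum $e^{-H/b}$. The solution $F(t+1)-F(t)$ has mass zero, and by \eqref{rep} its datum is bounded by $Ce^{-H/b}$. So $\|F(n+1)-F(n)\|_\infty\le Ce^{-\lambda n}$. Thus $F(n)$ is bounded in $L^\infty$, and its $L^1$ limit is a positive multiple of $M$. This proves (i).

\textbf{Step 4.} If $E=-\nabla\Phi$ and $\Theta$ is constant, then $M=Ce^{-(|v|^2/2+\Phi)/\Theta}$ is bounded.

Suppose instead that the field is non-focusing. We have $\mu_\Theta(\xb,\vb)|v_3|\le Ce^{-c|v|^2}$. For each $x$, choose a compact set of regular velocities outside which this Gaussian has integral at most $1/2$ in $\{v_3<0\}$. Cover the set by finitely many of the neighbourhoods $\mathcal W$ in Definition \ref{def:NF}. For $J\ge0$ and $x'$ near $x$, this gives $KJ(x')\le\frac12\sup J+C_x\int J$. By compactness of $\p\Omega$, we may replace $C_x$ by a constant $C'$. Hence $K^k1\le1+2C'$ for all $k$, and $J_*\in L^\infty$ by \eqref{Jstar}. Lemma \ref{NF} completes the proof.
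\end{proof}

\section{An unbounded steady state}

We build a field in which the landing point of a typical molecule depends only on where it was emitted and on the temperature there. We then arrange the temperature so that exponentially many small discs drain into one. Write $z=x_1+ix_2$.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $d_1,\dots,d_8$ be the numbers $\pm1,\pm i,\pm1\pm i$. Put $\Theta_k=10^{3k}$ and $I_k=[\Theta_k/10,10\Theta_k]$. The intervals $I_k$ are disjoint and lie in $(1,u_1)$, where $u_1=10^{26}$. Fix $\nu\in\R$ such that $\omega=-e^{i\pi\nu}$ is transcendental. We first work over the whole plane.

\textbf{Step 1.} Let $\tau(u)$ be smooth and nondecreasing on $(0,\infty)$, equal to $\sqrt u$ near $0$ and to $\pi$ for $u\ge1$. Define
\[
q(w)=\frac1{\pi\sqrt2}\int_0^w\frac{\tau(u)}{\sqrt{w-u}}\dd u .
\]
Then $q$ is smooth on $[0,\infty)$ and $q'>0$. Abel's inversion formula gives $\sqrt2\int_0^uq'(w)(u-w)^{-1/2}\dd w=\tau(u)$. Let $W=q^{-1}$ on $[0,q(u_1)]$, extended smoothly so that $W'$ is positive and eventually constant. Take $E_3=-W'(x_3)$. A flight with vertical energy $u=\frac12v_3^2+W(x_3)\le u_1$ then lasts a time $\tau(u)$, which is $\pi$ when $u\ge1$.

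\textbf{Step 2.} Take $B_3=2\nu$ and $E_1+iE_2=(\nu^2-1)z+\mathsf e(x_3)$, with $\mathsf e$ to be chosen. Parametrize a flight with $1\le u\le u_1$ by $s\in[-\pi/2,\pi/2]$, so that $x_3(s)$ is even. Then $y=e^{i\nu s}z$ solves $\ddot y+y=e^{i\nu s}\mathsf e(x_3)$. Multiplying by $\cos s$ and integrating, we find that a flight landing at $z$ started at
\[
z_{\mathbf b}=\omega z+e^{i\pi\nu/2}D(u),\qquad D(u)=2\int_0^{\pi/2}\cos s\,\cos\nu s\ \mathsf e(x_3(s))\dd s .
\]
Two such flights with the same $z$ and $u$ differ by a multiple of $e^{-i\nu s}\cos s$. So, for fixed $z$ and $u$, the horizontal part of $v\mapsto\vb$ is an isometry. Also $v_{\mathbf b,3}=-v_3$.

Substitute $w=W(x_3(s))$ and put $\tilde{\mathsf e}=\sqrt2\,q'\cdot(\mathsf e\circ q)$. Then
\begin{equation}\label{abel}
D(u)=\int_0^u\frac{k(u,w)\tilde{\mathsf e}(w)}{\sqrt{u-w}}\dd w,\qquad k=\cos s\cos\nu s,\qquad s=\sqrt{u-w}\int_0^1\frac{q'(u-\theta(u-w))}{\sqrt{2\theta}}\dd\theta .
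\end{equation}
The kernel $k$ is a smooth function of $s^2$. Hence it is smooth on $0\le w\le u$, and $k(u,u)=1$.

Prescribe a smooth $D$ on $[0,u_1]$ that vanishes on $[0,1]$ and satisfies $e^{i\pi\nu/2}D=d_k$ on $I_k$. Convolving \eqref{abel} with $u^{-1/2}$ and differentiating gives an equivalent Volterra equation of the second kind, with smooth kernel and smooth right side. It has a smooth solution $\tilde{\mathsf e}$. This defines $\mathsf e$ on $[0,q(u_1)]$, and we extend it smoothly with bounded support. Now $z_{\mathbf b}=\omega z+d_k$ whenever $u\in I_k$.

\textbf{Step 3.} Under the emission law $\mu_{\Theta_k}v_3\dd v$, the energy $u$ is exponential with mean $\Theta_k$. So $u\in I_k$ has probability $e^{-1/10}-e^{-10}>0.9$. Choose $R_0$ such that, for each $k$, the horizontal speed is at most $R_0$ with probability at least $0.9$.

The flights that start in $|z|\le3$, with $u\le u_1$ and horizontal speed at most $R_0$, stay in a bounded disc. Cut off the horizontal force outside this disc, and extend it periodically with a large period $\ell$. Rescaling $(x,v,\Theta)$ to $(x/\ell,v/\ell,\Theta/\ell^2)$ makes the period one and gives \eqref{H}. We keep the unscaled variables.

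Let $\Theta$ be any temperature with values in $\{\Theta_1,\dots,\Theta_8\}$. In the identity $J_*=KJ_*$, keep only the flights above, and change variables from $v$ to $\vb$. For almost every $|z|\le3$, this gives
\begin{equation}\label{gain}
J_*(z)\ge\tfrac34\sum_kJ_*(\omega z+d_k),
\end{equation}
where the sum is over those $k$ for which $|\omega z+d_k|\le3$ and $\Theta(\omega z+d_k)=\Theta_k$.

\textbf{Step 4.} Let $|\zeta|\le2$. At least two of the $d_k$ make an angle of at most $\pi/4$ with $-\omega\zeta$; if $\zeta=0$, take any two. For these,
\[
|\omega\zeta+d_k|^2\le|\zeta|^2-\sqrt2|\zeta||d_k|+|d_k|^2\le4,
\]
by convexity in $|\zeta|\in[0,2]$. Choose two such points $\omega\zeta+d_k$ as the children of $\zeta$, and give each its label $k$. Starting from $0$, we obtain a binary tree in the disc $|\zeta|\le2$. Its nodes are values at $\omega$ of distinct polynomials with coefficients in $\mathbb Z[i]$. So they are distinct.

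Let $O_n$ be the union of the discs of radius $r_n\le1$ about the nodes of depths $1,\dots,n$. Let $r_n$ decrease so fast that the discs forming $O_n$ are disjoint and $\sum_{m>n}|O_m|<2^{-n-1}\pi r_n^2$. On $O_n\setminus\bigcup_{m>n}O_m$, set $\Theta=\Theta_k$ in each disc whose centre has label $k$. Elsewhere set $\Theta=\Theta_1$.

For $|z|<r_n$, the maps $z\mapsto\omega z+d_k$ along the tree carry $z$ to the points $\zeta+\omega^lz$, where $\zeta$ is a node of depth $l\le n$. There are fewer than $2^{n+1}$ of these points. So, for a set of $z$ of positive measure, they all avoid $\bigcup_{m>n}O_m$. On that set, \eqref{gain} and \eqref{Jstar} give $J_*(z)\ge c\,(3/2)^n$. Since $n$ is arbitrary, $J_*$ is unbounded, and so is $M$.
\end{proof}

\section{The Vlasov--Poisson system}

This section proves Theorem \ref{T4}. Constants may now depend on the field $(E,B)$ and on $\Lip\Theta$.

Let $G$ be the Dirichlet Green function of $\Omega$, and write $\mathcal U[\rho]=-\eta\nabla_x\int G(\cdot,y)\rho(y)\dd y$. By odd reflection, the derivatives of $G$ of order $k=1,2$ are $O(1+|x-y|^{-1-k})$. Hence, for $\rho\in L^1\cap L^\infty$, the integral of $\nabla_xG(x,y)$ against $\rho$, in either variable, is bounded and log-Lipschitz with norm $\lesssim\|\rho\|_1+\|\rho\|_\infty$. The local $W^{2,p}$ and Schauder estimates \cite{GT} give
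\begin{equation}\label{elliptic}
\|\mathcal U[\rho]\|_\infty+\sup_k\|\nabla\mathcal U[\rho]\|_{L^4(\T^2\times(k,k+1))}\lesssim\|\rho\|_1+\|\rho\|_4,\qquad\|\mathcal U[\rho]\|_{C^{1,1/2}}\lesssim\|\rho\|_1+\|\rho\|_{C^{1/2}} .
\end{equation}

\subsection{Regularity of linear steady states}
For a small time-independent force $U$, let $M_U$ be the steady state of mass one for the field $(E+U,B)$. Let $J_U$ be its flux and $\rho_U$ its density.

\begin{lemma}\label{reg}
There are $\e_1,\beta_0>0$ such that, if $U\in C^1(\bar\Omega)$ and $\|U\|_{W^{1,\infty}}\le\e_1$, then
\[
J_U\simeq1,\qquad\Lip J_U\lesssim1,\qquad M_U+|\mathcal DM_U|\lesssim e^{-\beta_0R^2},\qquad\|\rho_U\|_{C^{1/2}}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $\xb$, $\vb$ and $K$ refer to $E+U$, and put $\varpi=\mu_\Theta(\xb,\vb)|v_3|$ on $\gamma_+$. By \eqref{gauss} and Lemma \ref{flights}(c), for $i=1,2$,
\[
\varpi+|\p_{x_i}\varpi|+|\nabla_v\varpi|+|\p_{x_i}\xb|\varpi\lesssim e^{-c|v|^2}.
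\]

\textbf{Step 1.} We construct vector fields $\zeta_i\in C_c^\infty(\gamma_+;\R^3)$, independent of $U$, such that
\begin{equation}\label{zeta}
\sup_x\int_{v_3<0}|\p_{x_i}\xb-(\nabla_v\xb)\zeta_i|\,\varpi\dd v\le\tfrac18 .
\end{equation}
First let $U=0$. Let $\mathcal O\subset\gamma_+$ be the open set where $A=\nabla_v\xb$ has rank two. Take $0\le\chi_n\in C_c(\mathcal O)$ increasing to $\one_{\mathcal O}$. By the rank condition and Dini's theorem, $\int_{v_3<0}(1-\chi_n)e^{-c|v|^2}\dd v\to0$ uniformly in $x$. The continuous field $\chi_nA^T(AA^T)^{-1}\p_{x_i}\xb$ leaves the error $(1-\chi_n)\p_{x_i}\xb$ in \eqref{zeta}, so it makes the left side as small as we like. Let $\zeta_i$ be a smooth uniform approximation of it, with support in a fixed compact set.

As $\|U\|_{W^{1,\infty}}\to0$, the exit data converge in $C^1$ on compact subsets of $\gamma_+$. The Gaussian bound controls the rest of $\gamma_+$. So \eqref{zeta} holds if $\e_1$ is small.

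\textbf{Step 2.} For smooth $J$, an integration by parts in $v$ gives
\[
\p_{x_i}KJ=\int\nabla J(\xb)\cdot\big(\p_{x_i}\xb-(\nabla_v\xb)\zeta_i\big)\varpi\dd v+\int J(\xb)\big(\p_{x_i}\varpi-\nabla_v\cdot(\zeta_i\varpi)\big)\dd v .
\]
By \eqref{zeta} and interpolation,
\[
\Lip KJ\le\tfrac14\Lip J+C\|J\|_\infty\le\tfrac12\Lip J+C\|J\|_1 .
\]
By approximation this holds for all Lipschitz $J$. Hence $\Lip K^k1\le2C$ for all $k$, and \eqref{Jstar} gives the bounds on $J_U$. The bounds on $M_U=\mu_\Theta(\xb,\vb)J_U(\xb)$ follow from Lemma \ref{flights}(c). Finally, $\alpha\ge x_3^{1/2}$ gives $|\nabla\rho_U|\lesssim x_3^{-1/2}e^{-\beta_0x_3}$, which implies the H\"older bound.
\end{proof}

\subsection{Stability under a time-dependent force}
The next estimate contains no derivative of the difference of the forces. This is what allows rough data.

\begin{proposition}\label{stab}
There are $\e_2,\lambda>0$ with the following property. Let $U_*$ be as in Lemma \ref{reg}. Let $U$ be admissible, with $d(t):=\|U(t)-U_*\|_\infty\le\e_2$ for all $t$. Let $F$ solve the linear problem with force $E+U$ and have mass $\m\ge0$, and put $f=F-\m M_{U_*}$. Then for $0<\beta\le\beta_0$ there are $\beta'\in(0,\beta)$ and $C_\beta$ such that, for all $T>0$,
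\begin{equation}\label{stabest}
\sup_{0\le t\le T}e^{\lambda t}\wn{f(t)}{\beta'}\le C_\beta N,\qquad N:=\wn{f_0}{\beta}+\m\sup_{0\le t\le T}e^{\lambda t}d(t).
\end{equation}
\end{proposition}

\begin{proof}
Write $M=M_{U_*}$ and $J_M=J_{U_*}$. Flights, exit data and $\mathcal K$ refer to $E+U$.

\textbf{Step 1.} Compare a characteristic $Z$ with the characteristic of $E+U_*$ through $Z(s)$. After a short time $\sigma$, the positions differ by $O(\sigma^2)$ and the velocities by at most $\int_s^{s+\sigma}d+O(\sigma^2)$. The function $M$ is constant along the second curve, so Lemma \ref{reg} gives
\begin{equation}\label{along}
\Big|\frac{\mathrm d}{\mathrm ds}M(Z(s))\Big|\lesssim d(s)\,e^{-\beta_0R(Z(s))^2}.
\end{equation}
Integrate this over a flight, and then over the outgoing velocities. We obtain
\begin{equation}\label{KJ}
|\mathcal KJ_M-J_M|\le C\e_2 .
\end{equation}
Let $j$ be the flux of $f$, extended by zero to $t<0$. On $\gamma_-$ we have $f=\mu_\Theta j$. By \eqref{along} and Lemma \ref{flights}(a), for $0\le t\le T$ and a small $\beta'$,
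\begin{equation}\label{frep}
|f(t,x,v)-\mu_\Theta(\xb,\vb)j(t-\tb,\xb)|\le C_\beta Ne^{-\lambda t}e^{-\beta'R^2}.
\end{equation}
Here we used that $e^{-\lambda s}\le e^{-\lambda t}e^{C\lambda R}$ for $s\in[t-\tb,t]$, and that $1\le e^{-\lambda t}e^{C\lambda R}$ if $\tb>t$.

\textbf{Step 2.} Put $h=j/J_M$ and $\mathcal N=\sup_{t\le T}e^{\lambda t}\|h(t)\|_\infty$, which is finite. The function $p=\mu_\Theta(\xb,\vb)J_M(\xb)|v_3|/\mathcal KJ_M$ satisfies \eqref{p} with a uniform $A$. We take $\lambda$ to be the corresponding $\lambda_0$. By \eqref{frep},
\[
\Big|h-\frac{\mathcal KJ_M}{J_M}Ph\Big|\le C_\beta Ne^{-\lambda t}.
\]
Since $|Ph|\le C\mathcal Ne^{-\lambda t}$, the bound \eqref{KJ} gives $|h-Ph|\le(C_\beta N+C\e_2\mathcal N)e^{-\lambda t}$ on $[0,T]$. By Proposition \ref{renewal},
\[
|h-\bar h|\le(C_\beta N+C\e_2\mathcal N)e^{-\lambda t}\qquad\text{for }t<T .
\]

\textbf{Step 3.} Integrate \eqref{frep} over $(x,v)$ at time $T$. We have $\iint f(T)=0$ and $\iint\mu_\Theta(\xb,\vb)J_M(\xb)\ge c$. Therefore $|\bar h|\le(C_\beta N+C\e_2\mathcal N)e^{-\lambda T}$, and so $\mathcal N\le C_\beta N+C\e_2\mathcal N$. For small $\e_2$, this gives $\mathcal N\le2C_\beta N$. Inserting this in \eqref{frep}, and reducing $\beta'$ if needed, proves \eqref{stabest}.
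\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}(a)}]
Let $\mathcal X$ be a small closed ball about $0$ in $C^{1,1/2}(\bar\Omega)$. It is complete for the supremum norm. By Lemma \ref{reg} and \eqref{elliptic}, the map $U\mapsto\m\,\mathcal U[\rho_U]$ sends $\mathcal X$ into itself when $\m$ is small.

For $U,U_*\in\mathcal X$, apply Proposition \ref{stab} to the time-independent solution $F=M_U$, with $\beta=\beta_0$. Dividing by $e^{\lambda T}$ and letting $T\to\infty$, we get
\[
\wn{M_U-M_{U_*}}{\beta'}\lesssim\|U-U_*\|_\infty .
\]
By \eqref{elliptic}, the map is a contraction for small $\m$. Its fixed point $U_s$ gives the steady state $F_s=\m M_{U_s}$, and $\|U_s\|_{C^{1,1/2}}\lesssim\m$. The stated bounds follow from Lemma \ref{reg}.
\end{proof}

\subsection{The dynamical problem}
Fix $\beta$, and let constants depend on it. Let $F_0$ satisfy \eqref{small}. Since $\m\lesssim\wn{F_0}{\beta}$, we have $\m\lesssim\e^{1/4}$, so $F_s$ is defined for small $\e$. Let $\rho_s$ be its density, and put $N_0=\wn{F_0-F_s}{\beta}\lesssim\wn{F_0}{\beta}$. For a large constant $C_*$, let $\mathcal S$ be the set of measurable $\sigma(t,x)\ge0$ such that, for $t\ge0$,
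\begin{equation}\label{S}
\int_\Omega\sigma(t)\le\m,\qquad|\sigma-\rho_s|\le C_*N_0e^{-\lambda t-\beta'x_3}.
\end{equation}
For $\sigma\in\mathcal S$ we have $\|\sigma(t)\|_4^4\le\m\|\sigma(t)\|_\infty^3\lesssim C_*^3\e$. Let $U=\mathcal U[\sigma]$ for $t\ge0$ and $U=U_s$ for $t<0$. If $\e$ is small in terms of $C_*$, then \eqref{elliptic} shows that $U$ is admissible, and that $d(t)=\|U(t)-U_s\|_\infty$ satisfies
\[
d(t)\le\min\{\e_2,\ CC_*N_0e^{-\lambda t}\}.
\]
Let $F$ be the linear solution with force $E+U$ and datum $F_0$, and put $\mathcal T\sigma=\rho_F$. Proposition \ref{stab} gives
\begin{equation}\label{Tbound}
\wn{F(t)-F_s}{\beta'}\le C(1+\m C_*)N_0e^{-\lambda t}.
\end{equation}
Choosing first $C_*$ and then $\e$, we obtain $\mathcal T\mathcal S\subset\mathcal S$. Fixed points of $\mathcal T$ give solutions of \eqref{VP}.

We compare densities in the weak norm $\|\sigma\|_*=\sup\{\int\sigma\psi:\|\psi\|_{W^{1,\infty}(\Omega)}\le1\}$. From now on, constants may depend on $\wn{F_0}{\beta}$.

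\begin{lemma}\label{yud}
There are $T_0,C>0$ such that the following holds for every $t_0\ge0$. If $\sigma^1,\sigma^2\in\mathcal S$ agree for $t<t_0$, then for $L\ge1$ and $t_0\le t\le t_0+T_0$,
\begin{equation}\label{yudest}
\|(\mathcal T\sigma^1-\mathcal T\sigma^2)(t)\|_*\le CL\int_{t_0}^te^{CL(t-s)}\big(\|(\sigma^1-\sigma^2)(s)\|_*+e^{-L}\big)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $U^i$ and $F^i$ be the force and the solution associated with $\sigma^i$. Let $U^L$ be the mollification of $U^1$ in $x$ at scale $e^{-L}$. As $U^1$ is log-Lipschitz,
\[
|U^L|\le g/2,\qquad|\nabla_xU^L|\lesssim L,\qquad|U^L-U^1|\lesssim Le^{-L}.
\]

\textbf{Step 1.} We solve the dual problem for the force $E+U^L$. Fix $t$, and fix $\psi$ with $\|\psi\|_{W^{1,\infty}}\le1$. Follow the flight from $(s,x,v)$ for the time $\tau=\min(\tf,t-s)$. This gives a point
\[
\xi(s,x,v)=(s+\tau,X(s+\tau))\in\Sigma:=([t_0,t]\times\p\Omega)\cup(\{t\}\times\bar\Omega).
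\]
We look for a function $u$ on $\Sigma$ with $u(t,\cdot)=\psi$ and
\begin{equation}\label{dual}
u(s,y)=\int_{w_3>0}u\big(\xi(s,y,\sqrt{\Theta(y)}\,w)\big)\,\frac{e^{-|w|^2/2}}{2\pi}w_3\dd w\qquad\text{for }s<t,\ y\in\p\Omega.
\end{equation}
A flight in \eqref{dual} can return to the wall by time $t$ only if $w_3\le CT_0$. These $w$ have measure $O(T_0^2)$. So, for small $T_0$, the right side of \eqref{dual} is a contraction in the supremum norm.

Consider the closed set of $u$ with $u(t,\cdot)=\psi$ and $|u|\le1$ whose Lipschitz constant on the part of $\Sigma$ from time $s$ on is at most $Ae^{AL(t-s)}$, for each $s$. It is nonempty, since it contains $\psi(y)$ when $A$ is large. For such $u$, Lemma \ref{flights}(c) bounds the local Lipschitz constant of $(s,y)\mapsto u(\xi)$ in \eqref{dual} by
\[
Ce^{C|w|^{3/2}+CL\tau}\big(1+\one_{w_3\le CT_0}Ae^{AL(t-s-\tau)}\big).
\]
If $A\ge C$, the integral of this bound is at most $C(1+AT_0^2)e^{AL(t-s)}$. Also, the right side of \eqref{dual} tends to $\psi(y)$ as $s\to t$. So the set is invariant when $A$ is large and $T_0$ is small, and it contains a solution of \eqref{dual}.

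The function $\varphi=u\circ\xi$ is locally Lipschitz in the interior and constant along the flights of $E+U^L$. It equals $\psi$ at time $t$. On the wall, $\varphi=u$ on $\gamma_+$ and $\int_{v_3>0}\varphi\mu_\Theta v_3\dd v=u$. By Lemma \ref{flights}(c),
\[
|\nabla_v\varphi(s,x,v)|\lesssim e^{CR^{3/2}+CL(t-s)}.
\]

\textbf{Step 2.} Differentiate $\varphi$ along the flights of $E+U^i$, multiply by $F^i$, and use Lemma \ref{flights}(b). The contributions of $\gamma_+$ and $\gamma_-$ both equal the integral of $u$ against the flux of $F^i$, and they cancel. Hence
\[
\iint F^i(t)\psi-\iint F^i(t_0)\varphi(t_0)=\int_{t_0}^t\!\iint F^i\,(U^i-U^L)\cdot\nabla_v\varphi\dd x\dd v\dd s .
\]
We subtract these two identities, and use $F^1(t_0)=F^2(t_0)$ and \eqref{Tbound}. The left side of \eqref{yudest} is then at most
\[
C\int_{t_0}^te^{CL(t-s)}\Big(\int_\Omega e^{-\beta'x_3/2}|U^1-U^2|\dd x+Le^{-L}\Big)\dd s .
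\]

\textbf{Step 3.} For fixed $s$, the inner integral equals $\int(\sigma^1-\sigma^2)\chi$, where
\[
\chi(y)=\int e^{-\beta'x_3/2}\,\mathbf k(x)\cdot\nabla_xG(x,y)\dd x
\]
for some vector field with $|\mathbf k|\le1$. The function $\chi$ is bounded and log-Lipschitz. So it lies within $CLe^{-L}$ of a function whose $W^{1,\infty}$ norm is at most $CL$. Thus the inner integral is at most $CL(\|\sigma^1-\sigma^2\|_*+e^{-L})$, and \eqref{yudest} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}(b)}]
Suppose that a bounded function $w\ge0$ on $[t_0,t_0+T_0]$ satisfies
\[
w(t)\le CL\int_{t_0}^te^{CL(t-s)}(w(s)+e^{-L})\dd s\qquad\text{for all }L\ge1,
\]
with $C$ as in Lemma \ref{yud}. Gronwall's inequality gives $w(t)\le e^{2CL(t-t_0)-L}$. Letting $L\to\infty$, we see that $w=0$ on $[t_0,t_0+T_1]$, where $T_1=\min\{T_0,1/(4C)\}$.

\textbf{Step 1: existence.} Suppose that $\sigma^0\in\mathcal S$ satisfies $\mathcal T\sigma^0=\sigma^0$ for $0\le t<t_0$. For $t_0=0$ we may take $\sigma^0=\rho_s$. The iterates $\sigma^n=\mathcal T^n\sigma^0$ all agree for $t<t_0$. By Lemma \ref{yud} and Fatou's lemma, the observation above applies to
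\[
w(t)=\limsup_{n,m\to\infty}\|(\sigma^n-\sigma^m)(t)\|_* .
\]
So $\sigma^n(t)$ converges for $t\le t_0+T_1$ to some $\sigma(t)$ that satisfies \eqref{S}. Extend $\sigma$ by $\rho_s$ to later times. Apply \eqref{yudest} to $\sigma^n$ and $\sigma$, and let $n\to\infty$ and then $L\to\infty$. This gives $\mathcal T\sigma=\sigma$ up to time $t_0+T_1$. Since $T_1$ does not depend on $t_0$, induction gives a global solution $F\ge0$. It satisfies \eqref{VPdecay} by \eqref{Tbound}.

\textbf{Step 2: uniqueness.} Let $F$ be any solution with datum $F_0$. By interpolation, $n(t)=\|\rho_F(t)\|_1+\|\rho_F(t)\|_4$ is continuous. By \eqref{elliptic}, there is $\e_3>0$, independent of $\e$, such that $\mathcal U[\rho_F]$ is admissible and $d\le\e_2$ as long as $n\le\e_3$. For small $\e$ we have $n(0)\le\e_3/2$.

Let $[0,T]$ be an interval on which $n\le\e_3$, and extend the force by $U_s$ outside it. Then $F\ge0$ has mass $\m$ on $[0,T]$, and Proposition \ref{stab} applies. Its left side is finite, because $d$ is bounded. Since $d(t)\lesssim\wn{F(t)-F_s}{\beta'}$ and $\m$ is small, we can absorb the last term of $N$. This gives \eqref{VPdecay} on $[0,T]$, with a constant that depends neither on $C_*$ nor on $F_0$. As $C_*$ is large, $\rho_F$ satisfies \eqref{S} on $[0,T]$. Hence $n\le\e_3/2$ there if $\e$ is small.

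By continuity, this holds for every $T$. So $\rho_F$ is a fixed point of $\mathcal T$ in $\mathcal S$. By Lemma \ref{yud} and the observation above, two fixed points agree on successive intervals of length $T_1$. The two forces therefore coincide, and so do the two solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} A. Bernou, \emph{A semigroup approach to the convergence rate of a collisionless gas}, arXiv:1911.03228.

\bibitem{B2} A. Bernou, \emph{Convergence towards the steady state of a collisionless gas with Cercignani--Lampis boundary condition}, arXiv:2106.06284.

\bibitem{CKL} Y. Cao, C. Kim and D. Lee, \emph{Global strong solutions of the Vlasov--Poisson--Boltzmann system in bounded domains}, Arch. Ration. Mech. Anal. 233 (2019), 1027--1130.

\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

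\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. 63 (2011), 109--117.

\bibitem{Ha} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

\bibitem{JK} J. Jin and C. Kim, \emph{Exponential mixing of Vlasov equations under the effect of gravity and boundary}, arXiv:2207.08313.

\bibitem{JKlog} J. Jin and C. Kim, \emph{Boundary effect under 2D Newtonian gravity potential in the phase space}, arXiv:2310.07947.

\bibitem{JKrel} J. Jin and C. Kim, \emph{Asymptotic stability of 3D relativistic collisionless plasma states in ambient magnetic fields with a boundary}, arXiv:2310.09865.

\bibitem{K} C. Kim, \emph{Nonlinear asymptotic stability of inhomogeneous steady solutions to boundary problems of Vlasov--Poisson equation}, Tunis. J. Math. 6 (2024), 647--702.

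\bibitem{LaY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.

\bibitem{LY} T.-P. Liu and S.-H. Yu, \emph{Diffusion under gravitational and boundary effects}, Bull. Inst. Math. Acad. Sin. (N.S.) 3 (2008), 167--210.

\bibitem{LM} B. Lods and M. Mokhtar-Kharroubi, \emph{Convergence rate to equilibrium for collisionless transport equations with diffuse boundary operators: a new Tauberian approach}, arXiv:2104.06674.

\bibitem{Lo} G. Loeper, \emph{Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl. 86 (2006), 68--79.

\bibitem{MS} S. Mazurkiewicz and W. Sierpi\'nski, \emph{Sur un ensemble superposable avec chacune de ses deux parties}, C. R. Acad. Sci. Paris 158 (1914), 618--619.

\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. 3 (1963), 1407--1456.

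\end{thebibliography}

\end{document}
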